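\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,left=2cm,right=2cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\k{\Bbbk}
\def\kb{\overline{\Bbbk}}
\def\Gm{\mathbb G_m}
\def\cO{\mathcal O}
\def\nr{\mathrm{nr}}
\def\id{\mathrm{id}}
\def\dto{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\Et}{Et}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MRC}{MRC}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
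\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Centers of general type]{Centers of general type for motivic invariants of birational automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $B$ be a geometrically integral variety of positive dimension over any field.
We show that the motivic invariants of birational automorphisms of $B\times\P^4$ contain an unbounded subgroup all of whose centers are of general type. This applies to projective spaces of dimension at least five.
We also extend the unboundedness theorem of Lin and Shinder for $B\times\P^3$ from characteristic zero to all fields.
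In neither statement can the projective factor be made smaller.
As applications, we show that every geometrically integral variety contributes to the motivic invariant of some Cremona transformation, and we determine which combinations of \'etale zero-dimensional centers arise from Cremona transformations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\k$ be a field and let $\Burn_*(\k)$ be the Burnside ring of \cite{KT}, whose additive group is free on the birational classes of $\k$-varieties. Lin and Shinder \cite{LS1}, following their work with Zimmermann on surfaces \cite{LSZ}, attach to a birational map $\phi\colon X\dto X'$ its \emph{motivic invariant}
\begin{equation}\label{eq:c}
c(\phi)=\sum_{\Delta'\subset X'\setminus U'}[\Delta']\ -\sum_{\Delta\subset X\setminus U}[\Delta]\ \in\ \Burn_{\dim X-1}(\k).
\end{equation}
Here $\phi$ restricts to an isomorphism $U\simeq U'$ of dense open subsets, and the sums run over prime divisors of $X'$ and $X$. When $Z\times\P^r$ has nonzero coefficient in $c(\phi)$, we think of $Z$ as a blow up center which does not cancel. This paper is about which centers fail to cancel when $\phi$ is a birational automorphism.

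\subsection{Unboundedness}

A subgroup $H\subset\Burn_*(\k)$ is \emph{geometrically bounded} if its image in $\Burn_*(\kb)$ lies in the span of the closed fibers of one flat proper morphism of $\kb$-schemes of finite type \cite[Definition 4.1]{LS2}. We call $H$ \emph{stably unbounded} if $[\P^r]\cdot H$ is geometrically unbounded for every $r\ge0$.

Suppose for a moment that $\k$ has characteristic zero, and let $\MRC$ be the homomorphism which replaces a variety by the base of its maximal rationally connected fibration. Lin and Shinder prove in \cite[Theorem 1.2]{LS2} that for a geometrically integral variety $B$ of dimension $d>0$, the group $\MRC(c(\Bir(B\times\P^3)))$ contains a geometrically unbounded subgroup of $\Burn_{d+1}(\k)$. Their centers are genus one fibrations. Like the genus one curves, K3 surfaces and Calabi--Yau threefolds of \cite{HL,LS1,SZ}, they come in derived equivalent pairs, and none of them is of general type. Our main result produces centers of general type, and removes the assumption on the characteristic.

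\begin{theorem}[see Theorems \ref{thm:gt} and \ref{thm:ell}]\label{thm:main}
Let $\k$ be any field and let $B$ be a geometrically integral $\k$-variety of dimension $d>0$.
\begin{enumerate}
\item There is a stably unbounded subgroup $H\subset\Burn_d(\k)$ with
\[
[\P^3]\cdot H\subset c(\Bir(B\times\P^4)),
\]
such that every variety occurring in an element of $H$ is of general type.
\item There is a stably unbounded subgroup $H'\subset\Burn_{d+1}(\k)$ with
\[
[\P^1]\cdot H'\subset c(\Bir(B\times\P^3)),
\]
such that every variety occurring in an element of $H'$ has positive geometric genus.
\end{enumerate}
\end{theorem}

In characteristic zero these varieties are not uniruled, so $H$ and $H'$ lie in the images of $\MRC\circ c$. Thus (2) contains \cite[Theorem 1.2]{LS2}. In positive characteristic, general type and geometric genus are defined without resolution of singularities in \S\ref{ss:forms}. The factors $\P^4$ and $\P^3$ are optimal for every $d$:

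\begin{theorem}[= Theorem \ref{thm:sharp}]\label{thm:sharp-intro}
Let $B$ be a smooth projective complex variety of positive dimension with nef canonical class. Then $c(\Bir(B\times\P^r))=0$ for $r\le2$, and no variety of general type occurs in an element of $\MRC(c(\Bir(B\times\P^3)))$.
\end{theorem}

The first assertion follows directly from \cite{LS2,LSZ}. The second uses the Hodge atoms of the preprint \cite{KKPY} by Katzarkov, Kontsevich, Pantev and Yu. Nothing outside Section \ref{sec:sharp} depends on that theory.

Let us describe the proof of Theorem \ref{thm:main}(1). Take a cubic extension $E$ of $K=\k(B)$ with discriminant algebra $D$, and a quadratic extension $F\ne D$. Let $F'$ be the third quadratic subextension of $FD$. We parametrize one four-dimensional torus in two ways, and compare the two parametrizations. This gives $\phi\in\Bir(\P^4_K)$ with
\begin{equation}\label{eq:theta-intro}
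c(\phi)=\bigl(1-[E]\bigr)\bigl([F][D]-[F]-[D]-[F']+2\bigr)\cdot[\P^3],
\end{equation}
see Theorem \ref{thm:four}. Over $\k$, the centers are the quotients of a dihedral cover of $B$ of degree $12$, and we are free to choose this cover. For (2) we follow \cite{LS2} in spreading out the quintic genus one curves of \cite{LS1}. We replace Iitaka fibrations and the generality arguments of \cite{LS2} by computations at valuations, which work over every field.

The algebra behind \eqref{eq:theta-intro} has several precedents. Gassmann equivalence was brought into the study of factorization centers in \cite{LSZ}, and it appears in \cite{LS1} as a constraint on $c$. Scott \cite{Scott} found nonisomorphic transitive $G$-sets with isomorphic permutation lattices, and Prasad \cite{Prasad} used them to construct curves with isomorphic Jacobians. R\"okaeus \cite{Rokaeus} expressed classes of quasi-split tori through the Burnside ring of the Galois group. Tori twisted by finite torsors are also used in the recent preprint \cite{Torsion} to obtain relations in the Grothendieck ring of varieties.

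\subsection{Applications}

Write $\Cr_n(\k)=\Bir(\P^n_\k)$. Taking $B=\P^d$ in Theorem \ref{thm:main}, we obtain the following.

\begin{corollary}[see Corollary \ref{cor:cremona}]
Over any field and for $1\le d\le n-4$, the $d$-dimensional centers of general type in $c(\Cr_n(\k))$ are unbounded.
\end{corollary}

So curves of arbitrarily large genus contribute to $c(\Cr_5(\C))$, and surfaces of general type contribute to $c(\Cr_6(\C))$. If $n$ is allowed to grow, there is no restriction on the centers at all.

\begin{theorem}[see Theorem \ref{thm:every}]
For every geometrically integral variety $Z$ over any field $\k$ and every sufficiently large $n$, the variety $Z\times\P^{n-1-\dim Z}$ occurs in $c(\phi)$ for some $\phi\in\Cr_n(\k)$.
\end{theorem}

For \'etale zero-dimensional centers we can say exactly which combinations appear.

\begin{theorem}[see Theorem \ref{thm:etale}]\label{thm:etale-intro}
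Let $\theta$ be an integral combination of classes of finite \'etale $\k$-schemes. Then $\theta\cdot[\P^{n-1}]\in c(\Cr_n(\k))$ for some $n$ if and only if $\theta$ is the difference of two finite Galois sets with isomorphic permutation lattices over $\Z$.
\end{theorem}

\subsection{Open questions on the image of $c$}

According to \cite[Conjecture 1.5]{LS2}, the group $c(\Cr_4(\C))$ should be generated by classes $[\P^1]([S]-[S'])$, where $S$ and $S'$ are derived equivalent surfaces with nef canonical class. The analogous statement is false for every $n\ge5$, by Corollary \ref{cor:cremona}. We do not settle the conjecture itself. Nor do we know whether varieties of general type of dimension $n-3$ or $n-2$ can occur in $\MRC(c(\Cr_n(\C)))$ for $n\ge4$, since Theorem \ref{thm:sharp-intro} does not apply to a rational base. Proposition \ref{prop:fourfold} shows that on a complex fourfold, the curves of each positive genus at least cancel in number.

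Theorem \ref{thm:etale-intro} and Example \ref{ex:elliptic} suggest that for large $n$ the image of $c$ is governed by integral motives. The first open case is the following.

\begin{question}
Let $C_1,\dots,C_r$ and $C'_1,\dots,C'_r$ be smooth projective complex curves whose products of Jacobians are isomorphic as unpolarized abelian varieties. Does $[\P^{n-2}]\cdot\sum_i([C_i]-[C'_i])$ belong to $c(\Cr_n(\C))$ for large $n$?
\end{question}

\subsection*{Notation and conventions}

The field $\k$ is arbitrary, of characteristic $p\ge0$. A variety is an integral separated scheme of finite type over a field. A variety \emph{occurs} in an element of $\Burn_*(\k)$ if its class has nonzero coefficient. We do not distinguish between a birational class and its function field.

\section{Motivic invariants and unramified forms}

This section collects two tools. In \S\ref{ss:operations} we describe how $c$ behaves under spreading out and Weil restriction. In \S\ref{ss:forms} we give a criterion for unboundedness which is valid in every characteristic.

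\subsection{Operations on birational maps}\label{ss:operations}

The invariant $c$ is additive under composition \cite[Lemma 2.2]{LS1}, so $c(\Bir(X))$ depends only on the birational class of $X$. It follows from \eqref{eq:c} that
\begin{equation}\label{eq:product}
c(\phi\times\id_V)=c(\phi)\cdot[V]
\end{equation}
for a geometrically integral variety $V$. It also follows that, for maps between geometrically integral varieties, $c$ commutes with extension of the ground field.

For a finitely generated extension $K/\k$ there is a forgetful map $\Burn_*(K)\to\Burn_*(\k)$, which regards a function field over $K$ as a function field over $\k$.

\begin{lemma}[{\cite[Corollary 3.4]{LS2}}]\label{lem:spread}
Let $K=\k(B)$ and $\phi\in\Cr_r(K)$. The invariant of the corresponding element of $\Bir(B\times\P^r)$ is the image of $c(\phi)$ under the forgetful map.
\end{lemma}

\begin{proof}
We may shrink $B$. Then $\phi$ extends to an isomorphism between two open subsets of $B\times\P^r$ such that all components of their complements dominate $B$. Now apply \eqref{eq:c}.
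\end{proof}

\begin{lemma}\label{lem:weil}
Let $L/K$ be a separable field extension of degree $e$, and let $\psi\colon U\dto V$ be a birational map between quasi-projective $L$-rational varieties of dimension $n$. Then the Weil restriction of $\psi$ satisfies
\[
c(R_{L/K}\psi)=c(\psi)\cdot[\P^{n(e-1)}],
\]
where $c(\psi)$ is regarded in $\Burn_*(K)$.
\end{lemma}

\begin{proof}
By additivity we may assume that $\psi$ is an open embedding. Write $R=R_{L/K}$ and $L\otimes_KL=L\times L'$. Then $(RV)_L=V\times_LV'$, where $V'=R_{L'/L}(V_{L'})$ is $L$-rational of dimension $n(e-1)$.

Over a separable closure of $K$, the embedding $RU\subset RV$ becomes $\prod_\tau U_\tau\subset\prod_\tau V_\tau$, with $\tau$ running over the embeddings of $L$. The prime divisors in the complement are the pullbacks of the prime divisors of $V_\tau$ outside $U_\tau$, and these pullbacks are pairwise distinct. Hence the projection $(RV)_L\to RV$ maps the varieties $\Delta\times_LV'$, for prime divisors $\Delta\subset V\setminus U$, birationally onto the distinct prime divisors of $RV$ outside $RU$.
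\end{proof}

\subsection{Unramified forms}\label{ss:forms}

Let $N/\kb$ be a finitely generated field. A valuation $v$ of $N$ is \emph{divisorial} if $\cO_v$ is the local ring of a prime divisor on a smooth, not necessarily proper, model of $N$. Set
\[
\Omega^q_\nr(N)=\bigcap_{v\text{ divisorial}}\Omega^q_{\cO_v/\kb}\ \subset\ \Omega^q_{N/\kb},
\qquad h(N)=\sum_q\dim_{\kb}\Omega^q_\nr(N).
\]
For a geometrically integral $\k$-variety $Z$, we write $\Omega^q_\nr(Z)$ and $h(Z)$ for these invariants of $\kb(Z)$. The \emph{geometric genus} of $Z$ is the dimension of the space of unramified forms of top degree. Their ratios generate the \emph{canonical field} $\Can(Z)\subset\kb(Z)$. We call $Z$ \emph{canonically finite} if $\kb(Z)$ is finite over $\Can(Z)$.

We say that $Z$ is of \emph{general type} if the same condition holds for unramified $m$-canonical forms for some $m\ge1$. This is the usual notion whenever $Z_{\kb}$ has a smooth proper model. All our examples will be canonically finite.

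The following facts are standard, and we include the proof for lack of resolution of singularities.

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item If $Y$ is a smooth proper model of $N$, then $\Omega^q_\nr(N)=H^0(Y,\Omega^q_Y)$.
\item A finitely generated separable extension $N\subset N'$ induces an inclusion $\Omega^q_\nr(N)\subset\Omega^q_\nr(N')$.
\item This inclusion is an equality for $N'=N(t)$.
\item If $\mathcal D\to T$ is a morphism of $\kb$-schemes of finite type, then $h$ is finite and bounded on the reduced irreducible components of its closed fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $\cO_v$ dominates a local ring of $Y$, and a form on $Y$ which is regular in codimension one is regular.

(2) The restriction to $N$ of a divisorial valuation of $N'$ is trivial, or is discrete with residue field of transcendence degree one less than that of $N$. In the second case it is divisorial by \cite[Lemma 2.45]{KM}. So pullback preserves unramified forms, and it is injective by separability.

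(3) An unramified form of $N(t)$ is regular on $Y\times\P^1$ for every smooth model $Y$ of $N$. Hence it is the pullback of a form which is regular on every such $Y$.

(4) By noetherian induction we may assume that $T$ is integral, and replace it by any variety dominating it. By \cite[Theorem 4.1]{dJ}, each reduced component of the geometric generic fiber is the target of a dominant generically \'etale rational map from a smooth projective variety. After replacing $T$, the components and these maps spread out over $T$. Every reduced component of a closed fiber is then separably dominated by a member of one of finitely many smooth projective families. We conclude by (1), (2) and semicontinuity.
\end{proof}

By (2), a finite separable geometrically integral cover of a canonically finite variety is canonically finite. By (3), a birational map between $Z_{\kb}\times\P^r$ and $Z'_{\kb}\times\P^r$ identifies $\Can(Z)$ with $\Can(Z')$.

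\begin{corollary}\label{cor:criterion}
Let $H\subset\Burn_*(\k)$ be a subgroup. Suppose that for every $b$ it contains an element $\sum_in_i[Z_i]$, with all $Z_i$ geometrically integral, such that $n_1\ne0$, $h(Z_1)>b$, and $Z_1$ is not stably birational over $\kb$ to any $Z_i$ with $i\neq1$. Then $H$ is stably unbounded.
\end{corollary}

\begin{proof}
The variety $Z_{1,\kb}\times\P^r$ occurs in an element of the image of $[\P^r]\cdot H$ in $\Burn_*(\kb)$. If this group were geometrically bounded, all these varieties would be birational to components of fibers of one morphism. This contradicts Lemma \ref{lem:forms}(3) and (4).
\end{proof}

We will twice use the following remark. A wedge product of $1$-forms, each of which is either regular at $v$ or of the form $dz/z$, has at most a simple pole at $v$. To see this, write each $z$ as a unit times a power of one uniformizer.

\section{Computing motivic invariants of tori}

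In this section $K$ is any field. We construct Cremona transformations by comparing two rational parametrizations of one torus. The main results are Theorems \ref{thm:etale} and \ref{thm:four}.

\subsection{\'Etale centers}

Let $\Et(K)\subset\Burn_0(K)$ be the subring spanned by the classes $[L]=[\Spec L]$ of \'etale $K$-algebras. It is the Grothendieck ring of finite Galois sets. Let $\pi_0\colon\Burn_*(K)\to\Et(K)$ send a variety to the Galois set of its irreducible components over a separable closure $K^s$.

\begin{definition}
A quasi-projective $K$-variety $U$ of dimension $n\ge1$ has \emph{type} $a\in\Et(K)$ if there is a birational map $\rho\colon\A^n\dto U$ with $c(\rho)=a\cdot[\P^{n-1}]$.
\end{definition}

For instance, $\P^n$ has type $1$ and $\Gm$ has type $-1$. A variety may have several types.

\begin{lemma}\label{lem:types}
Let $U$ be a variety of dimension $n$ and type $a$.
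\begin{enumerate}
\item If $U$ also has type $b$, then $(a-b)\cdot[\P^{n-1}]\in c(\Cr_n(K))$.
\item If $V$ has type $b$, then $U\times V$ has type $a+b$.
\item For a nonzero \'etale algebra $L$, the variety $R_{L/K}(U_L)$ has type $[L]\cdot a$.
\item Let $W\to U$ be a torsor under a torus $T$ of type $b$. If $W(K')\to U(K')$ is surjective for all field extensions $K'/K$, then $W$ has type $a+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from additivity and \eqref{eq:product}. Part (3) follows from Lemma \ref{lem:weil} and (2).

In (4), the torsor is trivial over the residue field of every point of $U$. In particular it is trivial over a dense open subset $U_0$, which gives a birational map $\psi\colon U\times T\dto W$. On either side, the prime divisors outside the preimage of $U_0$ are the preimages of the prime divisors $\Delta\subset U\setminus U_0$. On either side the preimage of $\Delta$ is birational to $\Delta\times T$. So $c(\psi)=0$, and (2) applies.
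\end{proof}

\begin{theorem}\label{thm:etale}
For $\theta\in\Et(K)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\theta=[L]-[L']$ for \'etale algebras whose Galois sets have isomorphic permutation lattices.
\item[(b)] $\theta\cdot[\P^{n-1}]\in c(\Cr_n(K))$ for all sufficiently large $n$.
\item[(c)] $\theta=\pi_0(c(\phi))$ for some $n$ and some $\phi\in\Cr_n(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), with $L$ and $L'$ nonzero. The tori $R_{L/K}\Gm$ and $R_{L'/K}\Gm$ have isomorphic character lattices, so they are isomorphic. They have types $-[L]$ and $-[L']$. Lemma \ref{lem:types}(1) gives (b) for $n=\dim_KL$, and \eqref{eq:product} gives it for larger $n$. Clearly (b) implies (c).

Assume (c), and restrict $\phi$ to an isomorphism $U\simeq U'$ between open subsets of $\A^n$. Since $K^s[x_1,\dots,x_n]$ is factorial, the Galois module $\cO(U_{K^s})^\times/(K^s)^\times$ is the permutation lattice on the prime divisors of $\A^n_{K^s}$ outside $U_{K^s}$. The same holds for $U'$. So the two Galois sets of divisors have isomorphic permutation lattices, and their difference is $\pi_0(c(\phi))$.
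\end{proof}

\subsection{A construction in dimension four}

The dimension in the proof above is the degree of $L$, which is large. To reach dimension four we use tori which are not quasi-split.

Quadratic \'etale algebras correspond to Galois characters with values in the group of order two. We write $M*M'$ for the algebra given by the product of two characters. Fix a cubic \'etale algebra $E$, given by a homomorphism from the Galois group to $S_3$. Its \emph{discriminant} $D$ is the quadratic algebra given by the sign.

The group $S_3\times\Z/2$ acts on the torus $\{u_1u_2u_3=1\}\subset\Gm^3$ by permutations and inversion. For a quadratic \'etale algebra $M$, let $T^M$ be the twist of this torus by $(E,M)$. These are the tori of sextic del Pezzo surfaces, see for instance \cite{CKM}. The next lemma uses a classical link \cite{Isk}; centers of such links are studied in \cite{LSZ}.

\begin{lemma}\label{lem:dp6}
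The torus $T^M$ has type $-([E]-1)([D*M]-1)$.
\end{lemma}

\begin{proof}
Put $M'=D*M$. The six cocharacters $e_i-e_j$ span a Galois invariant fan. It defines a compactification $T^M\subset S$, which is a del Pezzo surface of degree $6$. Send $e_i-e_j$ to the remaining index $k$ together with the sign of the permutation $(i,j,k)$. This identifies the Galois set of boundary curves with that of $E\otimes M'$. Each boundary curve contains the limit of its cocharacter, so it is a projective line over its field of definition. Thus
\[
c(S\dto T^M)=-[E][M']\cdot[\P^1].
\]

The closures of the three subtori $\{u_k=1\}$ are fibers of the three conic bundles $u_k\colon S_{K^s}\to\P^1$. They meet pairwise transversally at the identity and nowhere else, and their Galois set is that of $E$. Blow up the identity and contract their strict transforms, which form a copy of $\P^1_E$. We get a surface $Q$ with
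\[
c(Q\dto S)=([E]-1)\cdot[\P^1].
\]
Each boundary curve meets exactly one contracted curve, so its image has self-intersection $0$. Images of the same sign are disjoint, and images of opposite signs meet once. Hence $Q$ is a form of $\P^1\times\P^1$ whose Galois set of rulings is that of $M'$.

The surface $Q$ has a $K$-point, on the image of the exceptional curve. Blowing it up and contracting the two rulings through it, we get
\[
c(\P^2\dto Q)=([M']-1)\cdot[\P^1].
\]
Finally $c(\A^2\hookrightarrow\P^2)=[\P^1]$. The four coefficients add up to $[E]+[M']-1-[E][M']$.
\end{proof}

\begin{theorem}\label{thm:four}
Let $E$ be a cubic \'etale $K$-algebra with discriminant $D$, let $F$ be a quadratic \'etale $K$-algebra, and put $F'=D*F$. Set
\[
\theta(E,F)=\bigl(1-[E]\bigr)\bigl([F][D]-[F]-[D]-[F']+2\bigr).
\]
Then $\theta(E,F)\cdot[\P^3]\in c(\Cr_4(K))$.
\end{theorem}

\begin{proof}
Let $T=T^{K\times K}$ be the norm one torus of $E$, and let $W=R_{F/K}(T_F)$. By Lemmas \ref{lem:dp6} and \ref{lem:types}(3), the four-dimensional torus $W$ has type
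\[
a=-[F]([E]-1)([D]-1).
\]

We find a second type. Let $\Nm\colon E\otimes F\to F$ be the norm, and let $w\mapsto\bar w$ be the involution induced by that of $F$. Then
\[
W=\{w:\Nm(w)=1\},\qquad T=\{w\in W:\bar w=w\},\qquad T^F=\{z\in W:z\bar z=1\}.
\]
The homomorphism $W\to T^F$, $w\mapsto w/\bar w$, is a $T$-torsor, because over $K^s$ it is the division map $T\times T\to T$.

This homomorphism is surjective on points over every field $K'\supset K$. Indeed, let $z\in T^F(K')$. Hilbert's Theorem 90 gives $y\in(E\otimes F\otimes K')^\times$ with $z=y/\bar y$. Since $\Nm(z)=1$, the element $\nu=\Nm(y)$ satisfies $\bar\nu=\nu$. Then
\[
w=y^2\bar y/\nu\qquad\text{satisfies}\qquad \Nm(w)=\nu^2\bar\nu/\nu^3=1,\quad w/\bar w=z.
\]
By Lemmas \ref{lem:types}(4) and \ref{lem:dp6}, the torus $W$ also has type
\[
b=-([E]-1)([D]-1)-([E]-1)([F']-1).
\]
Since $a-b=\theta(E,F)$, we conclude by Lemma \ref{lem:types}(1).
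\end{proof}

Writing tensor products by juxtaposition, we have
\begin{equation}\label{eq:theta}
\begin{split}
\theta(E,F)={}&2-[D]-2[E]+[ED]\\
&-[F]-[F']+[FD]+[EF]+[EF']-[EFD].
\end{split}
\end{equation}
If $EFD$ is a field, it is Galois over $K$ with group $S_3\times\Z/2$, the dihedral group of order $12$. The ten terms are then the fixed fields of the ten conjugacy classes of subgroups, so $\theta(E,F)\ne0$.

\begin{example}\label{ex:elliptic}
Let $A$ be a complex elliptic curve and let $G_6\subset A$ be a cyclic subgroup of order $6$, with subgroups $G_2$ and $G_3$ of orders $2$ and $3$. The dihedral group $G_6\rtimes\{\pm1\}$ acts on $A$ with quotient $\P^1$. The six terms of \eqref{eq:theta} whose subgroups contain a reflection are rational curves, and their coefficients add up to zero. By Lemma \ref{lem:spread}, there is $\phi\in\Cr_5(\C)$ with
\[
c(\phi)=\bigl([A/G_2]+[A/G_3]-[A]-[A/G_6]\bigr)\cdot[\P^3].
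\]
If $A$ has no complex multiplication, these four curves are pairwise nonisomorphic. On the other hand, $A/G_2\times A/G_3\simeq A\times A/G_6$.
\end{example}

\section{Unboundedness of the image of $c$ and applications}

We now prove Theorem \ref{thm:main} and derive its consequences. In \S\ref{ss:gt} and \S\ref{ss:ell}, $B$ is a geometrically integral $\k$-variety of dimension $d>0$ and $K=\k(B)$. We fix a separating transcendence basis $x=(x_1,\dots,x_d)$ of $K/\k$, and write $dx=dx_1\wedge\dots\wedge dx_d$.

\subsection{Centers of general type}\label{ss:gt}

\begin{proposition}\label{prop:covers}
For every integer $b$ there are a separable cubic extension $E/K$, with discriminant $D$, and separable quadratic extensions $F_m/K$ for $m\ge m_0$, with the following properties, where $F'_m=D*F_m$.
\begin{enumerate}
\item $EF_mD$ is the function field of a geometrically integral $\k$-variety.
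\item $h(E)$, $h(D)$, $h(F_m)$ and $h(F'_m)$ are larger than $b$.
\item $F_m$ and $F'_m$ are canonically finite, and $h(F_m)\to\infty$ as $m\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $b\ge h(B)$. We first construct the extensions over $\k(x)$.

\emph{The cubic extension.} The equation $y^3+uy+1=0$ defines a separable triple cover $u=-y^2-1/y$ of the $u$-line. Its ramification indices over $u=\infty$ are $1$ and $2$, so its Galois group over $\kb(u)$ is $S_3$. Choose $a\in\{0,1\}$ with $4a^3+27\neq0$ in $\k$. The triple cover and its discriminant cover are unramified over $u=a$.

Let $\ell>3$ be a prime different from $p$, and define $E$ by putting $u=x_1^\ell+a$. The geometric Galois group is still $S_3$, since $\ell$ is prime to $6$. Both $E$ and $D$ come from curves over the $x_1$-line. These curves are the cyclic covers $x_1^\ell=u-a$ of the two curves over the $u$-line. They are totally ramified at the zeros and poles of $u-a$, of which there are at least three. So they have genus at least $(\ell-1)/2$. By Lemma \ref{lem:forms}, we have $h(E),h(D)>b$ for large $\ell$. Fix such an $\ell$.

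\emph{The quadratic extensions for $p\ne2$.} Here $D=\k(x)(\sqrt\delta)$ with $\delta=-4u^3-27\in\k[x_1]$. Take a separable polynomial $f_m$ of degree at least $2m+1+\deg\delta$, and put
\[
F_m=\k(x)\Bigl(\sqrt{f_m(x_1)\cdots f_m(x_d)}\Bigr).
\]
Over $\kb$, both $F_m$ and $F'_m$ are given by equations $y^2=g_1(x_1)\cdots g_d(x_d)$, with all $g_i$ squarefree of degree at least $2m+1$. In particular they are geometrically integral. We claim that the forms
\[
\omega=x_1^{a_1}\cdots x_d^{a_d}\,dx/y,\qquad 0\le a_i<m,
\]
are unramified.

The square of $\omega$ is the product of the quadratic differentials $x_i^{2a_i}dx_i^{\otimes2}/g_i(x_i)$, each of which has at most simple poles on $\P^1$. Let $v$ be a divisorial valuation. Let $I$ be the set of $i$ such that the center of $v$ on the $i$-th line $\P^1$ is a closed point, and let $z_i$ be a local parameter at that point. Then
\[
\omega^{\otimes2}=f\cdot\prod_{i\in I}z_i\cdot\eta^{\otimes2},\qquad f\in\cO_v,\qquad
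\eta=\bigwedge_{i\in I}\frac{dz_i}{z_i}\wedge\bigwedge_{i\notin I}dx_i.
\]
If $I$ is empty, $\omega$ is regular at $v$. Otherwise $2\ord_v\omega\ge1-2$, and again $\ord_v\omega\ge0$. This proves the claim. For $m\ge2$, the canonical fields of $F_m$ and $F'_m$ therefore contain all $x_i$, and $h(F_m),h(F'_m)\ge m^d$.

\emph{The quadratic extensions for $p=2$.} The quadratic resolvent of $y^3+uy+1$ is $z^2-3z+u^3+9$. So $D$ is given by $z^2+z=\delta$ with $\delta=u^3+1\in\k[x_1]$. For $2m\ge\deg\delta+2$, put
\[
g_m=x_0x_1^{2m-1}+x_1x_2^{2m-1}+\dots+x_{d-1}x_d^{2m-1},
\]
and define $F_m$ by $y^2+y=g_m(1,x_1,\dots,x_d)$. The algebra $F'_m$ is obtained by adding $\delta$ to the right-hand side. So both come from double covers of $\P^d$ of the form
\[
y^2+x_0^my=g_m+x_0^2g,
\]
where $g$ is a form of degree $2m-2$, possibly zero.

Such a cover is smooth. Indeed, at a singular point the derivative in $y$ gives $x_0=0$, and then the derivatives in $x_0,\dots,x_{d-1}$ give successively $x_1=\dots=x_d=0$. The cover is geometrically connected, as its fibers over $x_0=0$ are single points. Its canonical bundle is the pullback of $\cO(m-d-1)$. Hence $F_m$ and $F'_m$ are geometrically integral and canonically finite for large $m$, and $h(F_m),h(F'_m)\to\infty$.

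\emph{Passing to $B$.} In both cases $F_m$ and $F'_m$ remain fields over $\kb(x)$. Since $D$ is the only quadratic subextension of $ED$, the algebra $EF_mD$ gives a Galois extension $N/\kb(x)$ with group $S_3\times\Z/2$. Choose $m_0$ so that (2) and (3) hold over $\k(x)$ for $m\ge m_0$.

Every subextension of $N$ other than $\kb(x)$ contains a copy of one of $E$, $D$, $F_m$, $F'_m$. Its invariant $h$ is thus larger than $h(B)$. By Lemma \ref{lem:forms}(2), it does not embed over $\kb(x)$ in the separable extension $\kb(B)$. As $N$ is Galois, it is linearly disjoint from $\kb(B)$. This proves (1) for the extensions obtained by base change to $K$. Properties (2) and (3) pass to them by Lemma \ref{lem:forms}(2).
\end{proof}

\begin{theorem}\label{thm:gt}
There is a stably unbounded subgroup $H\subset\Burn_d(\k)$ such that $[\P^3]\cdot H\subset c(\Bir(B\times\P^4))$, and every variety occurring in an element of $H$ is geometrically integral and canonically finite.
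\end{theorem}

\begin{proof}
Take $E$ and $F_m$ from Proposition \ref{prop:covers}, and let $\theta_m\in\Burn_d(\k)$ be the image of $\theta(E,F_m)$. Let $H$ be generated by the differences $\theta_m-\theta_{m_0}$. Theorem \ref{thm:four} and Lemma \ref{lem:spread} give the required inclusion.

The first line of \eqref{eq:theta} cancels in $\theta_m-\theta_{m_0}$. Each remaining term is geometrically integral and is a finite separable extension of one of $F_m$, $F'_m$, $F_{m_0}$, $F'_{m_0}$. So it is canonically finite.

We apply Corollary \ref{cor:criterion} to the term $V_m=EF_mD$, which has coefficient $-1$. We have $h(V_m)\ge h(F_m)\to\infty$. In particular, for large $m$ the variety $V_m$ is not stably birational over $\kb$ to a term of $\theta_{m_0}$.

The other terms of $\theta_m$ are quotients $V_m/G$ by nontrivial subgroups $G$. Suppose that $V_m\times\P^r$ and $(V_m/G)\times\P^r$ are birational over $\kb$. Then the inclusion $\Omega^d_\nr(V_m/G)\subset\Omega^d_\nr(V_m)$ is an equality, by comparing dimensions. Hence the two varieties have the same canonical field $N_0$, and
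\[
N_0\subset\kb(V_m/G)\subset\kb(V_m)
\]
are finite extensions. The birational map carries $N_0$ onto $N_0$. It therefore identifies the algebraic closures of $N_0$ in the two function fields, which are $\kb(V_m)$ and $\kb(V_m/G)$. These fields thus have the same degree over $N_0$, which forces $G$ to be trivial. This contradiction completes the proof.
\end{proof}

\subsection{Genus one fibrations in any characteristic}\label{ss:ell}

Let $\k_0\subset\k$ be the prime field. We need the quintic link of Lin and Shinder only over $\k_0(s)$.

\begin{theorem}[{\cite[Theorem 3.7]{LS1}; see also \cite[\S4]{LZ}}]\label{thm:link}
Let $C$ be a smooth projective genus one curve over $\k_0(s)$ with nonconstant $j$-invariant, with a line bundle of degree $5$ and without rational points. Then there is $\phi\in\Cr_3(\k_0(s))$ with $c(\phi)=([C]-[\Pic^2C])\cdot[\P^1]$.
\end{theorem}

We first fix an elliptic curve. On
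\[
Y^2+(1-t)XY-tY=X^3-tX^2
\]
the point $P=(0,0)$ has order $5$. The discriminant is $t^5(t^2-11t-1)$, and the reduction at $t=0$ and $t=\infty$ is multiplicative. If $p\ne5$, the point $P$ rules out additive reduction, and we put $t=s$. If $p=5$, the only other bad place is $t=3$, and the tame base change $t=3+s^{12}$ removes the additive reduction there.

In both cases we get an elliptic curve $A$ over $\k_0(s)$ which is semistable at every place and has nonconstant invariant $j=j(s)$. The isogenous curve $A'=A/\langle P\rangle$ is also semistable and not isotrivial.

For $m\ge d+2$ not divisible by $p$, embed $\k_0(s)$ in $\k(x)\subset K$ by
\begin{equation}\label{eq:s}
s=1+x_1^m+\dots+x_d^m.
\end{equation}

\begin{lemma}\label{lem:ell-forms}
The function field of the curve $A'_{\kb(x)}$ carries a nonzero $(d+1)$-form $\alpha$ such that $g\alpha$ is unramified for all $g\in\kb[x]$ of degree at most $m-d-1$.
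\end{lemma}

\begin{proof}
The Hodge bundle of $A'$ on the $s$-line has positive degree. Let $\omega$ be a nonzero section vanishing at $s=0$, and put $\alpha=(dx/s)\wedge\omega$. The form $\eta=g\,dx/s$ is regular on $\P^d$, except for at most a simple pole along the smooth Fermat hypersurface $\Sigma=\{s=0\}$.

Let $w$ be a divisorial valuation of the function field, and let $v$ be its restriction to $\kb(x)$. If $v$ is trivial, then $w$ is a closed point of the smooth curve $A'_{\kb(x)}$, and $\eta\wedge\omega$ is regular there. So assume that $v$ is divisorial.

If $v$ is not a component of $\Sigma$, then $\ord_v\eta\ge0$. This is clear when the center of $v$ is not in $\Sigma$. Otherwise the center has codimension at least two. Choose two members $z_1,z_2$ of a regular system of parameters at the center, with $z_1$ defining $\Sigma$. Then $\eta$ is the product of $z_2\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}$ and a regular form, so $\ord_v\eta\ge v(z_2)-1\ge0$. If $v$ is a component of $\Sigma$, then $\ord_v\eta\ge-1$ and $v(s)=1$.

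By semistability, minimal Weierstrass equations of $A'$ stay minimal over $\cO_v$. Hence $\omega=f\omega_v$, where $\omega_v$ is a N\'eron differential over $\cO_v$ and $v(f)\ge\max(0,v(s))$. In all cases $f\eta$ is regular at $v$.

Let $\mathcal A\to\Spec\cO_v$ be the minimal regular model. The form $\omega_v$ generates its relative dualizing sheaf \cite[Theorem 9.4.35]{Liu}. Since $\mathcal A$ is regular and essentially of finite type over $\kb$, we have $\Omega^{d+1}_{\mathcal A/\kb}=\Omega^d_{\cO_v/\kb}\otimes\omega_{\mathcal A/\cO_v}$. So $g\alpha=f\eta\wedge\omega_v$ is regular on $\mathcal A$. By properness $w$ has a center on $\mathcal A$, hence $g\alpha$ is regular at $w$.
\end{proof}

A class $\chi\in H^1(\k_0(s),\Z/5)$ gives, through $\Z/5\simeq\langle P\rangle\subset A$, a class $\xi\in H^1(\k_0(s),A)$. Let $C$ and $C'=\Pic^2C$ be the torsors with classes $\xi$ and $2\xi$. The curve $C$ contains the $\Z/5$-torsor $\chi$, so it has a line bundle of degree $5$. Both curves are \'etale covers of $A'$, because $\xi$ maps to zero in $H^1(\k_0(s),A')$.

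\begin{lemma}\label{lem:rigid}
Put $N=\kb(B)$. For each $m$ one can choose $\chi$ so that $C(N)=\emptyset$, and $C'_N$ is not isomorphic to $C_N\times_{N,\sigma}N$ for any $\sigma\in\Aut(N/\kb)$.
\end{lemma}

\begin{proof}
Let $s_1=s,s_2,\dots,s_e$ be the solutions in $N$ of the equation $j(s_i)=j(s)$. Choose a smooth dense open subset $B^\circ\subset B_{\kb}$ with the following properties:
\begin{itemize}
\item all $s_i$ are regular on $B^\circ$, and $s_i-s$ is invertible for $i\ge2$;
\item $s\colon B^\circ\to\A^1$ is smooth, which is possible because $ds\ne0$;
\item over $s(B^\circ)$, the curve $A$ has good reduction and $P$ has nonzero reduction.
\end{itemize}
The set $s(B^\circ)$ is cofinite. By Proposition \ref{prop:cyclic}, we can choose a closed point $\beta\in s(B^\circ)$ and a class $\chi$ which is geometrically ramified at $\beta$ and at no other point of $j^{-1}(j(\beta))$. Let $R$ be the strict henselization of the local ring of $B^\circ$ at a generic point of $s^{-1}(\beta)$, and let $L$ be its fraction field.

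The isogeny $A\to A'$ extends to a finite \'etale morphism over $R$. So $A(L)\to A'(L)$ is surjective, and $H^1(L,\Z/5)\to H^1(L,A)$ is injective. The extension of $\kb(s)$ defined by $\chi$ is totally ramified at $\beta$, and $s-\beta$ is a uniformizer of $R$. Hence $\chi_L\ne0$. It follows that $\xi_L$ has order $5$, and $C(L)=C'(L)=\emptyset$.

Suppose that $C'_N\simeq C_N\times_{N,\sigma}N$. The right-hand side is the base change of $C$ along $s\mapsto\sigma(s)$. Comparing $j$-invariants gives $\sigma(s)=s_i$ for some $i$.

If $i\ge2$, the residue of $s_i$ in $R$ is a point of $j^{-1}(j(\beta))$ different from $\beta$. So the pullback of $\chi$ along $s\mapsto s_i$ is unramified over $R$, and is trivial over $L$. This gives $C'(L)\neq\emptyset$, a contradiction.

If $i=1$, then $C'_N\simeq C_N$ as curves. Their classes then differ by an automorphism of $A_N$. As $j$ is nonconstant, this means $2\xi_N=\pm\xi_N$, which is impossible for a class of order $5$.
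\end{proof}

\begin{theorem}\label{thm:ell}
There is a stably unbounded subgroup $H'\subset\Burn_{d+1}(\k)$ such that $[\P^1]\cdot H'\subset c(\Bir(B\times\P^3))$, and every variety occurring in an element of $H'$ is geometrically integral and has positive geometric genus.
\end{theorem}

\begin{proof}
For each $m$ as in \eqref{eq:s}, take $C$ and $C'$ from Lemma \ref{lem:rigid}. Let $Y_m$ and $Y'_m$ be $\k$-varieties with function fields $K(C)$ and $K(C')$. They are geometrically integral. Let $H'$ be generated by the classes $[Y_m]-[Y'_m]$. The required inclusion follows from Theorem \ref{thm:link}, base change to $K$, and Lemma \ref{lem:spread}.

Both $\kb(Y_m)$ and $\kb(Y'_m)$ are finite separable extensions of the field in Lemma \ref{lem:ell-forms}. So their geometric genera are at least $\binom{m-1}{d}$, and their canonical fields contain $\kb(x)$. On the other hand, an unramified top form on $Y_m$ lies in $\Omega^d_{N/\kb}\otimes_NH^0(C_N,\omega_{C_N})$, which is one-dimensional over $N=\kb(B)$. The same holds for $Y'_m$. Thus both canonical fields lie between $\kb(x)$ and $N$.

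It follows that $N$ is the algebraic closure of the canonical field in both $\kb(Y_m\times\P^r)$ and $\kb(Y'_m\times\P^r)$. A $\kb$-isomorphism between these two fields would therefore restrict to some $\sigma\in\Aut(N/\kb)$. The genus one curves $C_N\times_{N,\sigma}N$ and $C'_N$ would then be stably birational over $N$, hence isomorphic. This is excluded by Lemma \ref{lem:rigid}. We conclude by Corollary \ref{cor:criterion}.
\end{proof}

\subsection{Applications}

\begin{corollary}\label{cor:cremona}
Let $n\ge5$.
\begin{enumerate}
\item For $1\le d\le n-4$, there is a stably unbounded subgroup $H\subset\Burn_d(\k)$, involving only varieties of general type, such that $[\P^{n-d-1}]\cdot H\subset c(\Cr_n(\k))$.
\item The group $c(\Cr_n(\C))$ is not contained in the span of the classes $[\P^r]([Y]-[Y'])$, where $Y$ and $Y'$ are derived equivalent smooth projective varieties with nef canonical class.
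\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:gt} for $B=\P^d$ and \eqref{eq:product}.

For (2), compose $\MRC$ with the projection to $\Burn_1(\C)$. By (1) with $d=1$, this homomorphism is nonzero on $c(\Cr_n(\C))$. It kills the listed classes, because $Y$ and $Y'$ are not uniruled, have the same dimension, and are isomorphic if they are curves.
\end{proof}

\begin{theorem}\label{thm:every}
Let $Z$ be a geometrically integral $\k$-variety of dimension $d>0$, and let $e$ be the degree of a dominant separable rational map $Z\dto\P^d$. For every $n\ge d+4e$ there is $\phi\in\Cr_n(\k)$ such that $Z\times\P^{n-d-1}$ occurs in $c(\phi)$ with coefficient $2$, and no other variety occurring in $c(\phi)$ is stably birational to $Z$ over $\kb$.
\end{theorem}

The case of a point is covered by taking $Z=\P^1$.

\begin{proof}
Apply Proposition \ref{prop:covers} with $B=Z$ and $b=h(Z)$. Let $\theta\in\Burn_d(\k)$ be the image of $\theta(E,F_{m_0})$. By \eqref{eq:theta}, it is the sum of $2[Z]$ and of terms with $h>h(Z)$.

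Theorem \ref{thm:four} gives an element of $\Cr_4(\k(Z))$ with invariant $\theta(E,F_{m_0})\cdot[\P^3]$. Its Weil restriction to $\k(\P^d)$ is a birational automorphism of a rational variety of dimension $4e$. By Lemmas \ref{lem:weil} and \ref{lem:spread}, we get $\theta\cdot[\P^{4e-1}]\in c(\Cr_{d+4e}(\k))$. For larger $n$ use \eqref{eq:product}.
\end{proof}

\section{Vanishing results}\label{sec:sharp}

In this section we work over $\C$ and prove that the projective factors in Theorem \ref{thm:main} are optimal. We use only the following numerical part of the theory of Hodge atoms. It rests on the decomposition theorems for quantum cohomology of Iritani \cite{Iritani} and Iritani--Koto \cite{IK}.

\begin{theorem}[{\cite[\S5]{KKPY}}]\label{thm:atoms}
To every smooth projective complex variety $Y$ one can attach a finite multiset $\At(Y)$ of Laurent polynomials, the Hodge polynomials of its atoms, with the following properties.
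\begin{enumerate}
\item $\At(\Bl_ZY)=\At(Y)+(r-1)\At(Z)$ for a smooth subvariety $Z$ of codimension $r\ge2$.
\item $\At(Y\times\P^1)=2\At(Y)$.
\item If $K_Y$ is nef, then $\At(Y)$ consists of the single polynomial $\sum_{a,b}h^{a,b}(Y)\,t^{a-b}$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:fourfold}
Let $X$ be a complex fourfold, $\phi\in\Bir(X)$ and $g\ge1$. The coefficients in $c(\phi)$ of the classes $[C\times\P^2]$, with $C$ a curve of genus $g$, add up to zero.
\end{proposition}

\begin{proof}
Let $\mu(Y)$ be the multiplicity of $gt^{-1}+2+gt$ in $\At(Y)$. By (2) and (3) of Theorem \ref{thm:atoms}, $\mu$ is $0$ for a point, $1$ for a curve of genus $g$, and $0$ for any other curve. By (1), it is a birational invariant of surfaces. It vanishes on surfaces with nef canonical class, since their polynomial has constant term at least $3$. So for a surface, $\mu$ equals $2$ if the surface is birationally ruled over a curve of genus $g$, and $0$ otherwise.

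Now blow up a smooth projective fourfold along a smooth connected center. By the above, $\mu$ increases by $2$ if the exceptional divisor is birational to $C\times\P^2$ with $C$ of genus $g$, and is unchanged otherwise. We may assume that $X$ is smooth and projective. Applying weak factorization \cite{AKMW} to $\phi$, we see that twice the sum in the statement equals $\mu(X)-\mu(X)=0$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $B$ be a smooth projective complex variety of dimension $d>0$ with nef canonical class. Then $c(\Bir(B\times\P^r))=0$ for $r\le2$, and no variety of general type occurs in an element of $\MRC(c(\Bir(B\times\P^3)))$.
\end{theorem}

\begin{proof}
As $B$ is not uniruled, every birational automorphism of $B\times\P^r$ descends to some $\sigma\in\Bir(B)$. The map $\sigma$ is an isomorphism in codimension one \cite[Corollary 3.54]{KM}, so $c(\sigma\times\id)=0$. By Lemma \ref{lem:spread}, it suffices to consider $\phi\in\Cr_r(K)$ with $K=\C(B)$. For $r\le1$ we trivially have $c(\phi)=0$. For $r=2$ this is the main theorem of \cite{LSZ}, which says that $c$ vanishes on birational automorphisms of surfaces over perfect fields.

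Let $r=3$. By \cite[Proposition 2.6]{LS1}, we can write
\[
c(\phi)=(\gamma_0+\gamma_1)\cdot[\P^1],
\]
where $\gamma_i$ is a combination of $K$-curves whose geometric components have genus $i$. Over $\C$, a term of $\gamma_1$ is a genus one fibration over a generically finite cover of $B$. Such a variety is neither uniruled nor of general type. A term of $\gamma_0$ is a conic over a finite extension $L/K$, and its MRC base has function field $L$. So it is enough to prove that $\theta=\pi_0(\gamma_0)\in\Et(K)$ is zero.

Suppose not. We will extend $K$ three times; nefness plays no further role. First, let $L$ be a field of minimal degree occurring in $\theta$, with coefficient $n_L$. After base change to $L$, the coefficient of $1$ in $\theta$ is $n_L\cdot|\Aut(L/K)|$. We may therefore assume that $1$ has a nonzero coefficient $n$ in $\theta$.

Second, let $N/K$ be a finite Galois extension containing all fields occurring in $\theta$. By Bertini's irreducibility theorem, a general linear projection of a projective model of $K$ to $\P^{d-1}$ gives a subfield $K_0\subset K$ of transcendence degree $d-1$ which is algebraically closed in $N$. Extending scalars from $K_0$ to $\overline{K_0}$ changes neither the Galois group of $N/K$ nor $n$. The field $\overline{K_0}$ is abstractly isomorphic to $\C$. So we may assume that $K=\C(\Gamma)$ for a smooth projective curve $\Gamma$.

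Third, pass to a double cover of $\Gamma$ branched at six or more points at which $N$ is unramified. This does not change $n$, and now $\Gamma$ has genus $g\ge2$.

By Tsen's theorem, all conics in $\gamma_0$ are now projective lines. By Lemma \ref{lem:spread}, $\phi$ defines a birational automorphism of the fourfold $\Gamma\times\P^3$. Its invariant is the sum of $\theta\cdot[\P^2]$ and a combination of classes $[S\times\P^1]$, where the surfaces $S$ are not uniruled. Every connected cover of $\Gamma$ of degree larger than one has genus larger than $g$. So the sum in Proposition \ref{prop:fourfold} equals $n\neq0$, a contradiction.
\end{proof}

\appendix
\section{Constructing cyclic covers with prescribed ramification}

The following statement was used in Lemma \ref{lem:rigid}. Over an infinite field one could move a fixed cover by a general automorphism of $\P^1$, as in the appendix of \cite{LS2}. We use weak approximation in order to include finite fields.

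\begin{proposition}\label{prop:cyclic}
Let $\k_0$ be a prime field and let $j\in\k_0(s)$ be nonconstant. For infinitely many $\beta\in\overline{\k_0}$, there is a class in $H^1(\k_0(s),\Z/5)$ which over $\overline{\k_0}$ is ramified at $\beta$ and at no other point of $j^{-1}(j(\beta))$.
\end{proposition}

\begin{proof}
Fix a geometrically integral cyclic cover of $\P^1_{\k_0}$ of degree $5$. Such a cover exists by \cite[Lemma 16.3.1]{FJ}, or by Artin--Schreier theory in characteristic $5$. Its branch locus $\Lambda\subset\P^1(\overline{\k_0})$ is finite and nonempty. After a change of coordinate, it contains a point $\lambda\neq\infty$.

Consider finite extensions $l/\k_0$ with $\lambda\in l$ and $|l|>|\Lambda|$, and elements $\beta\in l$ such that $j(\beta)$ is finite and generates $l$. There are infinitely many such $\beta$. Indeed, if $\k_0=\Q$ and $l$ is fixed, the excluded elements lie in a proper Zariski closed subset of the $\Q$-vector space $l$. If $\k_0$ is finite, the number of excluded elements of $l$ is $O(|l|^{1/2})$, and we let $l$ grow.

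For such $\beta$, distinct conjugates of $\beta$ have distinct images under $j$. So the other points of $j^{-1}(j(\beta))$ lie over closed points $q_1,\dots,q_e$ of $\P^1_{\k_0}$ which differ from the closed point $q$ under $\beta$. The residue field of $q$ is $l$. The residue field of each $q_i$ contains a copy of $l$, so it has an element outside $\Lambda$.

By weak approximation, there is $u\in\k_0(s)$ with $u(\beta)=\lambda$ and $u'(\beta)\ne0$, whose values at $q_1,\dots,q_e$ lie outside $\Lambda$. The pullback of the fixed cover along $u$ has the required ramification.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem{Torsion} \emph{Additive torsion in the Grothendieck ring of varieties}, preprint, arXiv:2612.41640.

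\bibitem{CKM} J.-L.~Colliot-Th\'el\`ene, N.~Karpenko, A.~Merkurjev, \emph{Rational surfaces and canonical dimension of $\mathrm{PGL}_6$}, arXiv:math/0611777.

\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{FJ} M.~Fried, M.~Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem{HL} B.~Hassett, K.-W.~Lai, \emph{Cremona transformations and derived equivalences of K3 surfaces}, Compos. Math. 154 (2018), 1508--1533.

\bibitem{Iritani} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{IK} H.~Iritani, Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem{Isk} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.

\bibitem{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev, T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

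\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KT} M.~Kontsevich, Yu.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019), 415--432.

\bibitem{LS1} H.-Y.~Lin, E.~Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. 199 (2024), 445--478; arXiv:2207.07389.

\bibitem{LS2} H.-Y.~Lin, E.~Shinder, \emph{Unboundedness for motivic invariants of birational automorphisms}, arXiv preprint, October 2025.

\bibitem{LSZ} H.-Y.~Lin, E.~Shinder, S.~Zimmermann, \emph{Factorization centers in dimension two and the Grothendieck ring of varieties}, Algebr. Geom. 10 (2023); arXiv:2012.04806.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{LZ} K.~Loginov, Z.~Zhang, \emph{Birational invariants of volume preserving maps}, arXiv:2410.05036.

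\bibitem{Prasad} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. 312 (2017), 198--208.

\bibitem{Rokaeus} K.~R\"okaeus, \emph{The computation of the classes of some tori in the Grothendieck ring of varieties}, arXiv:0708.4396.

\bibitem{Scott} L.~Scott, \emph{Integral equivalence of permutation representations}, in: Group theory (Granville, OH, 1992), World Scientific, 1993, 262--274.

\bibitem{SZ} E.~Shinder, Z.~Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, Bull. Lond. Math. Soc. 52 (2020), 395--409.

\end{thebibliography}

\end{document}
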